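\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Zp{\mathbb{Z}_{p}}
\def\Qp{\mathbb{Q}_{p}}

\begin{document}

\title[Spectral sets in $\mathbb{Q}_p$: a short proof]{Compact open spectral sets in $\mathbb{Q}_p$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fan, Fan and Shi proved that spectrality, $p$-homogeneity and tiling are equivalent for compact open subsets of $\Qp$. We give a short proof which works directly in $\Qp$ and uses one classical lemma on roots of unity. Homogeneity is obtained one level at a time, by applying this lemma first to the spectrum and then to the set. We also recover, without distributions, the extension to Borel sets due to Fan, Fan, Liao and Shi.
\end{abstract}

\maketitle

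\section{Introduction}

Spectral sets and tiles make sense in every locally compact Abelian group $G$, although we deal only with $G=\Qp$, where $p$ is a prime. Consider a Borel set $\Omega\subset G$ whose Haar measure $|\Omega|$ is positive and finite. One calls $\Omega$ \emph{spectral} if $L^2(\Omega)$ has an orthogonal basis $\Lambda$ made of continuous characters of $G$; then $\Lambda$ is a \emph{spectrum}. One says that $\Omega$ \emph{tiles} $G$ if, for some $T\subset G$, almost every point lies in exactly one of the translates $\Omega+t$ with $t\in T$; then $T$ is a \emph{tiling complement}. The spectral set conjecture for $G$ predicts that the two properties are equivalent.

Fuglede \cite{Fuglede} posed the conjecture for $\mathbb{R}^d$. In high dimensions both implications fail \cite{Tao,KM}, and counterexamples in the plane appear in the recent preprint \cite{Zhang}. In $\Qp$ the conjecture is true. Fan, Fan and Shi \cite{FFS} proved it for compact open sets and described these spectral sets geometrically. Fan, Fan, Liao and Shi \cite{FFLS} then treated all Borel sets.

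To state the first of these results, we view $\Qp$ as a tree. A \emph{ball of level} $j\in\Z$ is a coset of $p^j\Zp$. It splits into $p$ balls of level $j+1$, its \emph{children}. A nonempty compact open set $\Omega$ is \emph{$p$-homogeneous} if, for each $j\in\Z$, one of the following holds:
\begin{itemize}
\item every ball of level $j$ meeting $\Omega$ has exactly one child meeting $\Omega$;
\item every ball of level $j$ meeting $\Omega$ has $p$ children meeting $\Omega$.
\end{itemize}
This agrees with the definition in \cite{FFS}. There the tree is rooted at the smallest ball containing $\Omega$, and above that root the first alternative is automatic.

\begin{theorem}[\cite{FFS}, Theorem 1.1]\label{main}
For a nonempty compact open set $\Omega\subset\Qp$, the three conditions below are equivalent:\\
\indent {\rm (a)} \ $\Omega$ is spectral;\\
\indent {\rm (b)} \ $\Omega$ is $p$-homogeneous;\\
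\indent {\rm (c)} \ $\Omega$ tiles $\Qp$.
\end{theorem}

The proof in \cite{FFS} passes through the groups $\Z/p^n\Z$. It relies on a Fourier criterion for spectra, on the uniform distribution of a spectrum, and on an inductive decomposition of vanishing sums of roots of unity. In $\Z/p^n\Z$, the equivalence of spectrality and tiling already follows from Coven and Meyerowitz \cite{CM} and \L aba \cite{Laba}. The shortest proofs we know that spectral sets of this group tile are those of Malikiosis and Kolountzakis \cite[Section 4]{MK} and of Fan and Kiss \cite[Lemma 4.1]{FK}; the latter reproves the more general \cite[Proposition 4.1]{KLMS}. Both determine the cardinality of the set, from above by comparison with an auxiliary set of digits and from below by cyclotomic divisibility. They then check a tiling on the Fourier side. To reach Theorem \ref{main} from there, one must still prove the converse, derive the homogeneity, and transfer both properties between $\Z/p^n\Z$ and $\Qp$.

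We prove (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(a) in $\Qp$ itself. The main point is that (a)$\Rightarrow$(b) can be settled at each level separately. Suppose that the tree of $\Omega$ branches somewhere at level $j$. Completeness of the spectrum forces the spectrum to branch at level $-j-1$. Orthogonality then forces $\Omega$ to branch fully, and everywhere, at level $j$. This uses no cardinality estimate, no auxiliary set and no induction. Once homogeneity is known, (b)$\Rightarrow$(c) needs no Fourier analysis, and a single dimension count closes the cycle.

We have not found this argument for (a)$\Rightarrow$(b) in the literature, but its ingredients are known. Lemma \ref{key} restates the classical description of vanishing sums of $p^k$-th roots of unity \cite{dB,Redei,Schoenberg}; compare \cite[Lemma 2.3]{FFS} and \cite[Lemma 2.4]{FK}. Exchanging the roles of a set and its spectrum is a standard device in finite groups. The tiling in (b)$\Rightarrow$(c) is the usual one by digits \cite{Newman,CM}. Our proof of (c)$\Rightarrow$(a) is a geometric form of the count in \cite[Lemma 2.1]{CM}, combined with the spectrum of \cite{Laba}.

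The same lemma gives a short proof of the next result. Together with Theorem \ref{main}, it yields the full conjecture in $\Qp$.

\begin{theorem}[\cite{FFLS}]\label{borel}
Let $\Omega\subset\Qp$ be a Borel set with $0<|\Omega|<\infty$. If $\Omega$ is spectral or tiles $\Qp$, then it differs from a compact open set by a null set.
\end{theorem}

The proof in \cite{FFLS} uses Bruhat--Schwartz distributions and the Colombeau algebra. We keep its strategy of studying tilings by a function, and replace those tools by one elementary estimate.

Section 2 fixes the notation and proves the lemma. Section 3 contains the proof of Theorem \ref{main}. Section 4, which is not needed for Theorem \ref{main}, contains the proof of Theorem \ref{borel}.

\section{Preliminaries}

\subsection{Characters and Fourier transform}
We write $v_p$ for the $p$-adic valuation and normalize the Haar measure by $|\Zp|=1$. Let $\chi(x)=e^{2\pi i\{x\}}$, where $\{x\}$ is the $p$-adic fractional part. The kernel of $\chi$ is $\Zp$, and the continuous characters of $\Qp$ are the functions $\chi_\xi(x)=\chi(\xi x)$ with $\xi\in\Qp$ (see \cite{Taibleson}). We thus regard spectra as subsets of $\Qp$.

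Put $\widehat\mu(\xi)=\int\overline{\chi_\xi}\,d\mu$ for a finite measure $\mu$, and similarly for an integrable function. The characters $\chi_\lambda$ and $\chi_{\lambda'}$ are orthogonal on $\Omega$ exactly when $\widehat{1_\Omega}(\lambda-\lambda')=0$. Since a nontrivial character of a compact group has integral zero,
\begin{equation}\label{ball}
\widehat{1_{x+p^n\Zp}}(\xi)=p^{-n}\,\overline{\chi(\xi x)}\,1_{p^{-n}\Zp}(\xi).
\end{equation}

\subsection{Balanced sets}
For $X\subset\Qp$, let
$$I_X=\{v_p(x-y): x,y\in X,\ x\neq y\}.$$
Thus $j\in I_X$ if and only if some ball of level $j$ has at least two children meeting $X$.

If $X$ is compact open, let $\mu_X$ be the Haar measure restricted to $X$. If $X$ has finitely many points in each ball, let $\mu_X$ be the counting measure on $X$. In both cases $\mu_X(B)$ is rational for every ball $B$, and is positive exactly when $B$ meets $X$. We call $X$ \emph{balanced at level $j$} if, in each ball of level $j$, the $p$ children have the same $\mu_X$-measure. In that case every ball of level $j$ meeting $X$ has $p$ children meeting $X$. In particular, $j\in I_X$ if $X$ is nonempty.

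For a bounded set $X$, let $N_j(X)$ be the number of balls of level $j$ that meet $X$. Then
\begin{equation}\label{count}
N_j(X)\le N_{j+1}(X)\le p\,N_j(X),
\end{equation}
with equality on the left if $j\notin I_X$, and on the right if $X$ is balanced at level $j$.

\subsection{Vanishing sums of roots of unity}

\begin{lemma}\label{key}
Let $X\subset\Qp$ be finite or compact open, and let $v_p(\xi)=-j-1$. Then $\widehat{\mu_X}(\xi)=0$ if and only if $X$ is balanced at level $j$.
\end{lemma}

\begin{proof}
Take $k\ge1$ so large that $X\subset h\Zp$, where $h=p^{j+1-k}$, and put $q=p^{k-1}$. The balls of level $j+1$ in $h\Zp$ are $B_r=rh+p^{j+1}\Zp$ for $0\le r<pq$. Two of them, $B_r$ and $B_s$, are children of the same ball exactly when $r\equiv s\pmod q$.

The number $\zeta=\overline{\chi(\xi h)}$ is a primitive $p^k$-th root of unity, and $\overline{\chi_\xi}=\zeta^r$ on $B_r$. Hence $\widehat{\mu_X}(\xi)=P(\zeta)$, where
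$$P(z)=\sum_{0\le r<pq}\mu_X(B_r)\,z^r\in\mathbb{Q}[z].$$
The minimal polynomial of $\zeta$ is the cyclotomic polynomial $\Phi(z)=1+z^q+\dots+z^{(p-1)q}$. So $P(\zeta)=0$ if and only if $P=\Phi Q$ with $\deg Q<q$. This says precisely that $\mu_X(B_r)$ depends only on $r$ modulo $q$.
\end{proof}

\section{Compact open spectral sets}

We now prove Theorem \ref{main}. Note that, for every large $n$, the set $\Omega$ is a finite union of balls of level $n$.

\subsection{Spectrality implies homogeneity}
Let $\Lambda$ be a spectrum of $\Omega$. If $j\notin I_\Omega$, the first alternative in the definition of homogeneity holds at level $j$. So it is enough to show that $\Omega$ is balanced at every level $j\in I_\Omega$.

Choose $x,y\in\Omega$ with $v_p(x-y)=j$. Take $n>j$ so large that the disjoint balls $U=x+p^n\Zp$ and $V=y+p^n\Zp$ lie in $\Omega$, and put $L=\Lambda\cap p^{-n}\Zp$. By \eqref{ball}, Parseval's identity for $1_U$ reads $|\Omega|\,|U|=p^{-2n}\,\sharp L$, so $L$ is finite and nonempty. For the pair $1_U,1_V$ it reads
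$$0=|\Omega|\,\langle 1_U,1_V\rangle=\sum_{\lambda\in\Lambda}\widehat{1_U}(\lambda)\,\overline{\widehat{1_V}(\lambda)}=p^{-2n}\,\widehat{\mu_L}(x-y).$$
By Lemma \ref{key}, $L$ is balanced at level $-j-1$. In particular, there are $\lambda,\lambda'\in L$ with $v_p(\lambda-\lambda')=-j-1$. Orthogonality gives $\widehat{1_\Omega}(\lambda-\lambda')=0$. By Lemma \ref{key} again, $\Omega$ is balanced at level $j$. \qed

\subsection{Homogeneity implies tiling}
Let $\Omega_j=\Omega+p^j\Zp$ be the union of the balls of level $j$ that meet $\Omega$. If each of these balls has $p$ children meeting $\Omega$, then $\Omega_j=\Omega_{j+1}$. If each has exactly one, then
$$\Omega_j=\bigsqcup_{a=0}^{p-1}\,(\Omega_{j+1}+ap^j).$$
In either case $\Omega_j$ is a disjoint union of translates of $\Omega_{j+1}$. Now $\Omega_j=\Omega$ for large $j$, while $\Omega_j$ is a single ball for large $-j$. Thus $\Omega$ tiles a ball, and a ball tiles $\Qp$. \qed

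\subsection{Tiling implies spectrality}
Both properties are invariant under dilation, so we may assume that $\Omega\subset\Zp$. Let $T$ be a tiling complement and put $S=T\cap\Zp$. The translate $\Omega+t$ lies in $\Zp$ if $t\in S$, and misses $\Zp$ otherwise. Hence $\sharp S\cdot|\Omega|=1$ and $1_\Omega*\mu_S=1_{\Zp}$ almost everywhere. By \eqref{ball}, the product $\widehat{1_\Omega}\,\widehat{\mu_S}$ vanishes at $p^{-j-1}$ for every $j\ge0$. So by Lemma \ref{key}, at each level $j\ge0$ at least one of $\Omega$ and $S$ is balanced.

Let $E$ be the set of levels $j\ge0$ at which $\Omega$ is balanced, and put
$$\Lambda_n=\Big\{\sum_{j\in E,\ j<n}a_jp^{-j-1}: a_j\in\{0,\dots,p-1\}\Big\},\qquad \Lambda=\bigcup_{n\ge 0}\Lambda_n.$$
Two distinct points of $\Lambda$ differ by a number of valuation $-j-1$ with $j\in E$. By Lemma \ref{key}, their characters are orthogonal on $\Omega$.

It remains to prove completeness. Let $n$ be large and $e=\sharp\{j\in E:j<n\}$. The set $S$ is balanced at $n-e$ or more of the levels $0,\dots,n-1$, so \eqref{count} gives $\sharp S\ge p^{n-e}$. Therefore
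$$\sharp\Lambda_n=p^e\ge p^n/\sharp S=p^n|\Omega|.$$
The right side is the dimension of the space $W_n$ of functions on $\Omega$ that are constant on balls of level $n$. The orthogonal characters $\chi_\lambda$, $\lambda\in\Lambda_n$, belong to $W_n$, so they span it. Since $\bigcup_n W_n$ is dense in $L^2(\Omega)$, the set $\Lambda$ is a spectrum. \qed

\section{Borel spectral sets and tiles}

\subsection{Tiling by a function}
A set $S$ is \emph{uniformly discrete} if $I_S$ is bounded above. The balls of any fixed level then contain a bounded number of points of $S$. The next lemma is an elementary form of a principle from \cite{KL}, which is proved for $\Qp$ by means of distributions in \cite[Section 3]{FFLS}.

\begin{lemma}\label{function}
Let $S$ be uniformly discrete and let $0\le F\in L^1(\Qp)$. Suppose that $\sum_{s\in S}F(x-s)$ equals a finite constant almost everywhere. If $\widehat F(\xi)\neq0$ and $v_p(\xi)=-j-1$, then $S$ is balanced at level $j$.
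\end{lemma}

\begin{proof}
Since $\widehat F(\xi)\ne0$, there is a large ball $H\supset p^j\Zp$ such that
\begin{equation}\label{dominant}
\Big|\int_HF\,\overline{\chi_\xi}\Big|>\int_{\Qp\setminus H}F.
\end{equation}
For a coset $K\in\Qp/H$, put $a(K)=\int_KF\,\overline{\chi_\xi}$ and $\sigma(K)=\widehat{\mu_{S\cap K}}(\xi)$. The number $M=\sup_K|\sigma(K)|$ is finite.

Multiply the constant function $\sum_sF(x-s)$ by $\overline{\chi_\xi(x)}$ and integrate over $K$. As $\chi_\xi$ is nontrivial on $H$, we get the absolutely convergent identity
$$0=\sum_{s\in S}\overline{\chi_\xi(s)}\,a(K-s)=\sum_{K'\in\Qp/H}a(K-K')\,\sigma(K').$$
Isolating the term $K'=K$ and taking the supremum over $K$ gives $|a(H)|\,M\le M\int_{\Qp\setminus H}F$. By \eqref{dominant}, $M=0$. So each $S\cap K$ is balanced at level $j$ by Lemma \ref{key}. Every ball of level $j$ lies in one coset $K$, and hence $S$ is balanced at level $j$.
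\end{proof}

We turn to Theorem \ref{borel}. The function $g(x)=|\Omega\cap(\Omega+x)|$ is even and continuous, and $g(0)>0$. Fix $n$ such that $g>0$ on $p^n\Zp$.

\subsection{Tiles are almost compact open}
Let $T$ be a tiling complement. Then $g(t-t')=0$ for distinct $t,t'\in T$. So $T$ is uniformly discrete and is balanced at no level $j\ge n$. By Lemma \ref{function} with $F=1_\Omega$, the transform $\widehat{1_\Omega}$ vanishes outside $p^{-n}\Zp$. By \eqref{ball}, it follows that $1_\Omega=p^n\,1_\Omega*1_{p^n\Zp}$ almost everywhere. Thus, up to a null set, $\Omega$ is a union of balls of level $n$. There are finitely many of them because $|\Omega|<\infty$. \qed

\subsection{Spectral sets are almost compact open}
Let $\Lambda$ be a spectrum and put $F=|\widehat{1_\Omega}|^2=\widehat g$. By the Plancherel and inversion theorems, $\int F=|\Omega|$ and $\widehat F=g$. The function $F$ is continuous, positive at $0$, and zero at the nonzero differences of $\Lambda$. Hence $\Lambda$ is uniformly discrete. Parseval's identity for $\chi_\xi$ gives
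\begin{equation}\label{parseval}
\sum_{\lambda\in\Lambda}F(\xi-\lambda)=|\Omega|^2\qquad(\xi\in\Qp).
\end{equation}

Let $X$ be the support of the measure $1_\Omega\,dx$, so that $|\Omega\setminus X|=0$. We claim that
\begin{equation}\label{dual}
\Lambda\text{ is balanced at level }-j-1\text{ if }j\ge n\text{ or }j\in I_X.
\end{equation}
By Lemma \ref{function}, it suffices to find a point of valuation $j$ at which $g>0$. For $j\ge n$, take $p^j$. If $j=v_p(x-y)$ with $x,y\in X$, let $U$ and $V$ be the balls of level $j+1$ containing $x$ and $y$. Every point of $U-V$ has valuation $j$, and $\int_{U-V}g\ge|\Omega\cap U|\,|\Omega\cap V|>0$. This proves \eqref{dual}.

Since $\Lambda$ is uniformly discrete, \eqref{dual} shows that $I_X$ is bounded below. So $X$ is bounded and $e=\sharp\{j\in I_X:j<n\}$ is finite. By \eqref{count}, $N_n(X)\le p^e$.

By \eqref{dual}, $\Lambda$ is balanced at every level less than $-n$. Hence all balls of level $-n$ contain the same number $m$ of points of $\Lambda$. Integrating \eqref{parseval} over $p^{-n}\Zp$ gives $m\int F=p^n|\Omega|^2$, that is, $m=p^n|\Omega|$. Again by \eqref{dual}, the set $\Lambda\cap p^{-n}\Zp$ is balanced at $e$ or more levels that are at least $-n$. So \eqref{count} gives $m\ge p^e$. Consequently
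$$|X+p^n\Zp|=p^{-n}N_n(X)\le p^{e-n}\le p^{-n}m=|\Omega|.$$
The compact open set $X+p^n\Zp$ contains almost all of $\Omega$, so the two sets differ by a null set. \qed

\end{document}
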